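\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pf}{Pf}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}

\title[Short proofs for the six-vertex model in half-space]
{Short proofs of the Cauchy, Pfaffian and integral formulas
for the six-vertex model in half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main results of Garbali, de Gier, Mead and Wheeler on
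the stochastic six-vertex model in half-space. Their skew Cauchy identity is
obtained, for whole alphabets at once, from a finite identity in which the rows of
one symmetric function become extra columns of the other. Their Pfaffian formula is
proved by viewing the triangular partition function as a function of $q$, instead
of a spectral parameter: each bulk vertex has its own pole, one frozen corner gives
all the residues, and at $q=1$ the paths go straight. The same corner, followed by
a single residue computation, gives their integral formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Partition functions of the stochastic six-vertex model form families of symmetric
rational functions, whose Cauchy identities are a basic source of exact formulas in
integrable probability \cite{Bor,BP}. In half-space the model acquires boundary
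vertices, which are governed by the reflection equation \cite{Che,Skl}; see
\cite{BBCW,He} for probabilistic work in this setting. For generic integrable
boundary weights, Garbali, de Gier, Mead and Wheeler \cite{GdGMW} introduced two
families of symmetric functions. They proved a skew Cauchy identity, evaluated its
right-hand side for empty states as a Pfaffian, and found an integral formula for
the first family. These results have led to formulas for the exclusion process on
the half-line \cite{dGMRW,GGdGMW}.

The Pfaffian extends a formula of Kuperberg \cite{Kup}. It was found independently
by Behrend, Fischer and Koutschan \cite{BFK}, who used it to count diagonally
symmetric alternating sign matrices. Both proofs follow the method of Korepin and
Izergin \cite{Kor,Ize}, in which the partition function is characterized by
interpolation in a spectral parameter.

The present text gives simpler proofs of the three results. We use the classical
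local relations of the model and Schur's Pfaffian identity, and no result of
\cite{GdGMW}. The orthogonality conjecture and the exclusion process limit of that
paper are not considered here. We now state the results and compare the proofs.

\subsection{Six-vertex model with a boundary}
All parameters are non-zero complex numbers at which the vertex weights are
finite.\footnote{The Pfaffian and integral formulas extend to $q=0$ by continuity.
The proofs in Section~\ref{sec:row} also apply at $q=0$ if the sequences
$y_k^{\pm1}$ are bounded.} Put
\[
b(z)=\frac{1-z}{1-qz},\qquad h(x)=\frac{ac(1-x^2)}{(a-x)(c-x)},\qquad g=-\frac1{ac}.
\]
Each edge carries at most one path. A bulk vertex conserves paths, and has weight
$1$ if it carries none or two. At spectral parameter $z$, a single path has weight
\[
\begin{array}{c|c|c|c}
\text{left to right}&\text{left to top}&\text{bottom to top}&\text{bottom to right}\\
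\hline
b(z)&1-b(z)&qb(z)&1-qb(z)
\end{array}
\]
A boundary vertex may create a path, with weight $h(x)$, or absorb one, with weight
$gh(x)$. The complete tables of weights are the matrices
\[
R(z)=\begin{pmatrix}1&0&0&0\\0&1-qb(z)&qb(z)&0\\0&b(z)&1-b(z)&0\\0&0&0&1\end{pmatrix},
\qquad
K(x)=\begin{pmatrix}1-h(x)&h(x)\\gh(x)&1-gh(x)\end{pmatrix}.
\]
The rows of $R$ record the (left, bottom) edges and its columns the (top, right)
edges, in the order $00,01,10,11$. We index the basis of $(\mathbb C^2)^{\otimes m}$
by the sets $\mu\subseteq[m]=\{1,\dots,m\}$ of occupied sites. The matrix $R_i$ acts
as $R$ on sites $i,i+1$, and $K$ acts on site $1$. Products are read from left to
right, in the direction of the paths.

\subsection{Symmetric functions and Cauchy identities}
The double row with column parameters $u=(u_1,\dots,u_m)$ is the following matrix on
$m+1$ sites:
\[
T(z|u)=R_m(z/u_m)\cdots R_1(z/u_1)\,K(z)\,R_1(zu_1)\cdots R_m(zu_m).
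\]
It describes a line that crosses the columns leftwards (the \emph{incoming row}),
is reflected, and crosses them rightwards (the \emph{outgoing row}). For
$\mu,\nu\subseteq[m]$ define matrices $A$ and $B$ by
\[
A_{\mu\to\nu}(z|u)=\bra\mu T(z|u)\ket\nu,\qquad
B_{\mu\to\nu}(z|u)=\frac{\bra\mu T(z|u)\ket{\nu\cup\{m+1\}}}{b(zu_1)\cdots b(zu_m)}.
\]
Our $B$ is the dotted $B$ of \cite{GdGMW}; we distribute its denominator over the
vertices of the outgoing row. Conservation of paths in the last column gives the
following stability property.
\begin{itemize}
\item[(S)] If $m\notin\mu\cup\nu$, the last column may be deleted from
$A_{\mu\to\nu}$ and $B_{\mu\to\nu}$. If $m\in\nu\setminus\mu$, then
$B_{\mu\to\nu}=0$.
\end{itemize}
Fix a sequence $y_1,y_2,\dots$. Taking $u=(y_1,\dots,y_N)$ with $N$ large, we obtain
matrices $A(z)$ and $B(z)$ indexed by all finite subsets of $\mathbb N$. The two
families of \cite{GdGMW} are
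\[
G_{\nu/\mu}(x)=\bra\mu A(x_1)\cdots A(x_L)\ket\nu,\qquad
F_{\mu/\nu}(z)=\bra\mu B(z_1)\cdots B(z_M)\ket\nu .
\]
We omit the second index when it is empty. The sum defining $F$ is finite, by (S).
That defining $G$ is infinite, and as in \cite{GdGMW} it is taken under the condition
\begin{equation}\label{eq:Acond}
\sup\nolimits_k\,|b(x_iy_k)\,qb(x_j/y_k)|<1\qquad(i\neq j).
\end{equation}
We show in Theorem~\ref{thm:cauchy} that it converges to a rational function, which
we use as the definition of $G$ when \eqref{eq:Acond} fails. Finally, put
\[
\phi(z,x)=\frac{b(zx)}{b(z/x)}=\frac{x-qz}{x-z}\,\frac{1-zx}{1-qzx}.
\]

\begin{thm}[Theorem~\ref{thm:cauchy} below; {\cite[Theorem 1.2]{GdGMW}}]
\label{intro:cauchy}
Suppose that for some $\rho<1$ and all $i,j,k$,
\begin{equation}\label{eq:Bcond}
|b(x_iy_k)\,qb(z_j/y_k)|\le\rho,\qquad |b(x_iy_k)/b(z_jy_k)|\le\rho .
\end{equation}
Then for all finite $\mu,\nu\subset\mathbb N$,
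\begin{equation}\label{eq:cauchy}
\sum_\kappa G_{\kappa/\mu}(x)F_{\kappa/\nu}(z)
=\prod_{i=1}^L\prod_{j=1}^M\phi(z_j,x_i)\sum_\lambda F_{\mu/\lambda}(z)G_{\nu/\lambda}(x).
\end{equation}
The sum on the left converges absolutely, and that on the right is over
$\lambda\subseteq[\max\mu]$.
\end{thm}

In \cite{GdGMW} the relations for $AA$ and $AB$ are obtained by separate limit
computations, and the infinite matrices are then commuted in pairs. We move the
whole alphabet $x$ at once, by treating its lines as extra columns of $F$. The
Cauchy kernel is just the change in the denominator of $B$ when the parameters of
these columns are inverted. One estimate handles all passages to the limit.

\subsection{The triangular partition function}
Let $Z_L(x_1,\dots,x_L)$ be the partition function of the triangle in
Figure~\ref{fig}, with all external edges empty. Row $i$ starts at a boundary vertex
with parameter $x_i$, and meets column $j>i$ in a bulk vertex with parameter $x_ix_j$.

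\begin{thm}[Theorem~\ref{thm:pf} below; {\cite[Theorems 1.4 and 1.5]{GdGMW}}]
\label{intro:pf}
One has $G_\varnothing(x)=Z_L(x)$. If $L$ is even, then
\begin{equation}\label{eq:pf}
Z_L(x)=\prod_{1\le i<j\le L}\frac{1-x_ix_j}{x_i-x_j}\cdot
\Pf\left(\frac{x_i-x_j}{1-x_ix_j}\,Q(x_i,x_j)\right)_{1\le i,j\le L},
\end{equation}
where
\[
Q(x,y)=(1-h(x))(1-h(y))-\frac{h(x)h(y)}{ac}\,\frac{(1-q)xy}{1-qxy}.
\]
\end{thm}

Interpolation in a spectral parameter, as in \cite{GdGMW,BFK}, requires a degree
bound and several kinds of specialization, each established for the lattice and
again for the Pfaffian. In \cite{GdGMW} these are $x_i=0$, $x_i=\pm1$ and $x_ix_j=1$,
and the Pfaffian is reached through a shuffle algebra and a sum over subsets. We
fix the spectral parameters and vary $q$. No denominators need to be cleared, and
the proof consists of one residue and the value at $q=1$. We are not aware of an
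earlier use of $q$ as the interpolation variable for a formula of this type. The
proof, in Section~\ref{sec:tri}, can be read directly after Section~\ref{sec:model}.

\subsection{Integral formula}
Let $\nu=\{\nu_1>\dots>\nu_n\}$. Choose positively oriented contours
$\cC_1,\dots,\cC_n$ such that $\cC_i$ encloses $x_1,\dots,x_L$, while the points
\begin{equation}\label{eq:poles}
a^{\pm1},\quad c^{\pm1},\quad qx_j,\quad (qx_j)^{-1},\quad (qy_k)^{-1},
\qquad qw,\quad w^{-1},\quad qw^{-1}\quad(w\in\cC_l,\ l>i)
\end{equation}
lie outside $\cC_i$.\footnote{This spells out the requirement, used in the proof of
\cite[Theorem 5.4]{GdGMW}, that only the poles at the $x_j$ contribute. For generic
parameters, each $\cC_i$ may be a union of small circles around the $x_j$.} Write
\[
\psi_m(w)=\frac{y_m}{1-qwy_m}\prod_{k=1}^{m-1}b(wy_k).
\]

\begin{thm}[Theorem~\ref{thm:int} below; {\cite[Theorem 1.7]{GdGMW}}]
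\label{intro:int}
With these contours,
\begin{multline}\label{eq:int}
G_\nu(x)=\oint_{\cC_1}\frac{\mathrm dw_1}{2\pi\mathrm i}\cdots
\oint_{\cC_n}\frac{\mathrm dw_n}{2\pi\mathrm i}\,
Z_{L+n}(x,w_1^{-1},\dots,w_n^{-1})\prod_{i<j}\frac1{\phi(w_j,w_i)}\\
\times\prod_{i=1}^n\Bigg[\frac{ac(qw_i^2-1)}{(w_i-a)(w_i-c)}\,\psi_{\nu_i}(w_i)
\prod_{j=1}^L\phi(w_i,x_j)\Bigg].
\end{multline}
\end{thm}

The proof in \cite{GdGMW} verifies a sum over subsets and permutations, and then
converts it into an integral. We retain their idea of taking residues in
$y_{\nu_1}$, but bypass that sum: integrating out $w_1$ gives the same one-step
recursion as the lattice.

\section{Vertex model with boundaries}\label{sec:model}

\subsection{Local relations}
We recall the unitarity, Yang--Baxter and reflection equations \cite{Che,Skl,dVGR}:
\begin{equation}\label{eq:local}
\begin{gathered}
R_i(z)R_i(1/z)=1,\qquad K(x)K(1/x)=1,\\
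R_i(y/x)R_{i+1}(z/x)R_i(z/y)=R_{i+1}(z/y)R_i(z/x)R_{i+1}(y/x),\\
K(x)R_1(xy)K(y)R_1(y/x)=R_1(y/x)K(y)R_1(xy)K(x).
\end{gathered}
\end{equation}
These are identities between matrices of size at most $8$. To check them by hand,
write $R_i=1+bE_i$ and $K=1+hD$. Each then reduces to one scalar identity, because
$E_i^2=-(1+q)E_i$, $E_iE_{i\pm1}E_i=qE_i$, $D^2=-(1+g)D$ and $E_1DE_1=(q+g)E_1$.

We use \eqref{eq:local} in the form given by Cherednik \cite{Che}; see \cite{He} for
a Hecke algebra treatment of the half-space model. Consider a list
$u=(u_1,\dots,u_m)$ of indeterminates. To the move that swaps its entries at sites
$i,i+1$ attach the matrix $R_i(u_{i+1}/u_i)$, and to the move that inverts its first
entry attach $K(u_1)$. The arguments always refer to the list just before the move.

\begin{prop}\label{prop:word}
The product of the matrices attached to a sequence of moves from $u$ to $v$ depends
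only on $u$ and $v$. We denote it by $[u\to v]$.
\end{prop}

\begin{proof}
The moves are the Coxeter generators of the group of signed permutations, which acts
freely on these lists. The Coxeter relations are respected, by \eqref{eq:local} and
because matrices acting on disjoint sites commute.
\end{proof}

Since $R$ fixes the empty state on either side, we have the following rule.
\begin{itemize}
\item[(E)] The element $\bra\mu[u\to v]\ket\nu$ is unchanged if the entries of $u$
are permuted within an interval of sites disjoint from $\mu$, or those of $v$ within
an interval disjoint from $\nu$.
\end{itemize}

\subsection{A finite lattice}
Let $y=(y_1,\dots,y_N)$, $x=(x_1,\dots,x_L)$ and $\bar x=(x_L^{-1},\dots,x_1^{-1})$.

\begin{defn}
Put $U=[(y,x)\to(y,\bar x)]$, and $\cG_{\nu/\mu}(x)=\bra\mu U\ket\nu$ for
$\mu,\nu\subseteq[N]$.
\end{defn}

The route $(y,x)\to(x,y)\to(\bar x,y)\to(y,\bar x)$ presents $U$ as a finite lattice.
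In it, $L$ incoming rows cross the columns $y_k$, pass through the triangle, and cross
the columns again as $L$ outgoing rows. Indeed, the middle step is the triangle read
row by row:
\begin{equation}\label{eq:triangle}
[x\to\bar x]=\prod_{i=1}^L\Big(K(x_i)R_1(x_ix_{i+1})\cdots R_{L-i}(x_ix_L)\Big).
\end{equation}
If $\mu=\varnothing$, the incoming rows are empty. Deleting them leaves the trapezoid
of Figure~\ref{fig}, whose external edges are empty except for $\nu$ at the top.

\begin{prop}\label{prop:sym}
The function $\cG_{\nu/\mu}(x)$ is symmetric in $x$ and independent of $N$. In
particular $\cG_\varnothing=Z_L$, and $Z_L$ is symmetric.
\end{prop}

\begin{proof}
Symmetry is immediate from (E). If $N\notin\mu\cup\nu$, then (E) lets us move $y_N$
to the last site of both lists, where it need never be touched. So $N$ may be replaced
by $N-1$. For $\mu=\nu=\varnothing$ we may take $N=0$.
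\end{proof}

\begin{figure}[t]
\begin{tikzpicture}[scale=0.65]
\foreach \i in {1,...,4}{
  \draw[lightgray,line width=1.2pt,->] (\i,0.2)--(\i,\i)--(5,\i);
  \node[below] at (\i,0.2) {$x_{\i}$};}
\draw[red,line width=2pt] (1,1)--(4,1)--(4,4);
\foreach \i in {1,...,4}{\fill[blue] (\i,\i) circle (0.13);}
\begin{scope}[xshift=7cm]
\foreach \i in {1,...,4}{
  \draw[lightgray,line width=1.2pt,->] (\i,0.2)--(\i,\i)--(8,\i);
  \node[below] at (\i,0.2) {$x_{\i}$};}
\foreach \k in {1,2,3}{
  \draw[lightgray,line width=1.2pt,->] (4+\k,0.2)--(4+\k,4.8);
  \node[below] at (4+\k,0.2) {$y_{\k}$};}
\draw[red,line width=2pt,->] (1,1)--(7,1)--(7,4.8);
\foreach \i in {1,...,4}{\fill[blue] (\i,\i) circle (0.13);}
\end{scope}
\end{tikzpicture}
\caption{The triangle and the trapezoid, with the path of Lemma~\ref{lm:corner}.
The dots are boundary vertices.}\label{fig}
\end{figure}

\section{Row operators and symmetric functions}\label{sec:row}

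\subsection{Finite identities}
Put $u=(y,x)$ and $v=(y,\bar x)$. We write $F(z|v)$ for the function $F$ built with
the $N+L$ column parameters $v$.

\begin{prop}\label{prop:finite}
For $\mu,\nu\subseteq[N]$,
\begin{align}
\sum_{\kappa\subseteq[N+L]}\bra\mu U\ket\kappa\,A_{\kappa\to\nu}(x_{L+1}|v)
&=\cG_{\nu/\mu}(x_1,\dots,x_{L+1}),\label{eq:finA}\\
\sum_{\kappa\subseteq[N+L]}\bra\mu U\ket\kappa\,F_{\kappa/\nu}(z|v)
&=\prod_{i,j}\phi(z_j,x_i)\sum_{\lambda}F_{\mu/\lambda}(z)\,\cG_{\nu/\lambda}(x).
\label{eq:finB}
\end{align}
\end{prop}

\begin{proof}
For a single variable $w$ we have $T(w|u)=[(u,w)\to(u,w^{-1})]$. By
Proposition~\ref{prop:word},
\[
U\,T(w|v)=[(u,w)\to(v,w^{-1})]=T(w|u)\,U.
\]
The first equality and (E) give \eqref{eq:finA}. Next take the block in which the
last site goes from empty to occupied, and restore the denominators of $B$:
\[
U\,B(w|v)=\prod_{i=1}^L\frac{b(wx_i)}{b(w/x_i)}\;B(w|u)\,U.
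\]
Apply this for $w=z_1,\dots,z_M$ and take the $(\mu,\nu)$ entry. On the right, (S)
removes the last $L$ columns, which gives \eqref{eq:finB}.
\end{proof}

\subsection{The limit of infinitely many columns}
Fix $\mu,\nu$, and let $\Theta_N(\kappa)$ be the summand on the left of
\eqref{eq:finA} or \eqref{eq:finB}. In the first case assume \eqref{eq:Acond} for
$x_1,\dots,x_{L+1}$, with $\rho<1$ a bound for the suprema. In the second case assume
\eqref{eq:Bcond}. We may take $L,M\ge1$.

\begin{lm}\label{lm:tail}
There is a constant $C$ such that, for all large $N$,
\[
\sum_{\kappa\subseteq[N+L],\ \max\kappa\ge N}|\Theta_N(\kappa)|\le CN^C\rho^N.
\]
\end{lm}

\begin{proof}
Place the lattice of $A$ or $F$ on top of that of $U$, so that the outgoing rows of
$U$ continue as its last $L$ columns. We bound the total absolute weight of the
configurations whose intermediate state $\kappa$ has $\max\kappa\ge N$. Fix $\tau$
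with $\mu,\nu\subseteq[\tau]$. Beyond column $\tau$ the incoming rows of $U$ are
empty, and we ignore them. Let $r$ be the number of remaining rows.

\emph{The vertex weights are bounded.} We have the identity
\begin{equation}\label{eq:cross}
1/b(w)=qb\big(1/(qw)\big).
\end{equation}
So each hypothesis has the form $|b(sy_k)\,qb(t/y_k)|\le\rho$, with $t=1/(qz_j)$ for
the second one in \eqref{eq:Bcond}. This forces $qst\ne1$, since otherwise the product
is identically $1$. Hence, as functions of $y_k$, neither factor vanishes at the pole
of the other. The $y_k$ therefore stay away from both poles, and both factors are
bounded. The weights on column $y_k$ are affine functions of such factors. Those on
the last $L$ columns do not depend on $N$, and are finite because $qst\ne1$. (For $A$,
the outgoing row is empty beyond column $\tau$.)

\emph{Few columns are busy.} Call a column $k$ with $\tau<k<N$ \emph{busy} if one of
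its vertical edges is occupied. Fix a level between two adjacent rows, and consider
the net number of paths moving rightwards below that level. It lies in $[-r,r]$. On
passing column $k$ it drops by one if the vertical edge at that level is occupied,
and is otherwise unchanged. So at most $2r^2$ columns are busy. A configuration is
determined by its part up to column $\tau$, its part from column $N$ on, and the
positions and contents of its busy columns. There are thus $O(N^{2r^2})$
configurations, and in each of them these parts have bounded weight.

\emph{Every other column has weight at most $\rho$ in modulus.} In a column $k$ that
is not busy, all paths go straight. Let $p\ge1$ be the number of elements of $\kappa$
exceeding $k$. Apply conservation of paths to the right of the column. In $U$,
exactly $p$ outgoing rows are occupied, each contributing some $b(x_iy_k)$. In $F$,
the occupied incoming rows and the empty outgoing rows number $p$ in total, and
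contribute factors $qb(z_j/y_k)$ and $1/b(z_jy_k)$ respectively. In $A$ we have $p=1$,
and the incoming row contributes $qb(x_{L+1}/y_k)$. All other vertices have weight
$1$. Pairing the factors gives the bound $\rho^p\le\rho$.

There are at least $N-\tau-1-2r^2$ such columns, and the lemma follows.
\end{proof}

\subsection{Cauchy summation identity}

\begin{thm}\label{thm:cauchy}
Under \eqref{eq:Acond}, the product $\bra\mu A(x_1)\cdots A(x_L)\ket\nu$, evaluated
from the left, converges to $\cG_{\nu/\mu}(x)$. Under \eqref{eq:Bcond}, the identity
\eqref{eq:cauchy} holds.
\end{thm}

\begin{proof}
For $\kappa\subseteq[N]$, the term $\Theta_N(\kappa)$ is independent of $N$, by (S)
and Proposition~\ref{prop:sym}. It equals $\cG_{\kappa/\mu}(x)A_{\kappa\to\nu}(x_{L+1})$
or $\cG_{\kappa/\mu}(x)F_{\kappa/\nu}(z)$. Lemma~\ref{lm:tail} bounds both the terms
with $\max\kappa=N$ and those with $\max\kappa>N$. Hence the series over all finite
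$\kappa\subset\mathbb N$ converges absolutely to the right-hand side of
\eqref{eq:finA} or \eqref{eq:finB}. The first case gives $G=\cG$ by induction on $L$,
since $U=T(x_1|y)$ when $L=1$. The second case is \eqref{eq:cauchy}.
\end{proof}

From now on we write $G$ for $\cG$. Proposition~\ref{prop:sym} then says that $G$ is
symmetric and that $G_\varnothing=Z_L$.

\section{Triangular partition function}\label{sec:tri}

\subsection{The frozen corner}
The following observation goes back to Korepin \cite{Kor}; compare
\cite[Remark 4.4]{GdGMW}. It applies to the triangle with $L\ge2$, and to the
trapezoid with $N=\max\nu$.

\begin{lm}\label{lm:corner}
The bottom-right bulk vertex is either empty or carries a path from left to top. In
the second case that path is created at the first boundary vertex, runs along the
bottom row and up the whole last column, and meets no other path. The rest is a
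configuration of the lattice with this row and column removed.
\end{lm}

\begin{proof}
The bottom and right external edges are empty, which gives the first claim. A path
in the bottom row can only come from its boundary vertex. A path in the last column
cannot turn right, and no other path can join it, since one of the two would have to
leave on the right.
\end{proof}

\subsection{Residues in $q$}

\begin{thm}\label{thm:pf}
For even $L$, the Pfaffian formula \eqref{eq:pf} holds.
\end{thm}

\begin{proof}
Treat $x_1,\dots,x_L,a,c$ as indeterminates, and put
\[
h_i=h(x_i),\qquad S_{ij}=\frac{x_i-x_j}{1-x_ix_j},\qquad
\Delta=\prod_{i<j}S_{ij},\qquad t_{ij}=\frac{(1-q)x_ix_j}{1-qx_ix_j}.
\]
Then $Q(x_i,x_j)=Q_{ij}=(1-h_i)(1-h_j)+gh_ih_jt_{ij}$. We show by induction on $L$
that
\[
\delta(q)=\Delta Z_L-\Pf(S_{ij}Q_{ij})
\]
vanishes. The case $L=0$ is trivial.

\emph{Poles.} The possible weights of the vertex in row $i$ and column $j$ are $1$,
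$t_{ij}$, $1-t_{ij}$, $t_{ij}/(x_ix_j)$ and $1-t_{ij}/(x_ix_j)$. So $\delta$ is a
polynomial of degree at most one in each $t_{ij}$, with coefficients free of $q$. It
is therefore bounded as $q\to\infty$, and has at most simple poles, at the distinct
points $q=1/(x_ix_j)$.

\emph{Residues.} By Proposition~\ref{prop:sym}, $\delta$ is antisymmetric in $x$, so
it suffices to examine $q=1/(x_1x_L)$. We compare the coefficients of $t_{1L}$ there.
Let a prime denote the omission of $x_1$ and $x_L$. In the Pfaffian the coefficient is
$gh_1h_LS_{1L}\Pf'$, which by induction equals $gh_1h_LS_{1L}\Delta'Z'$. In
$\Delta Z_L$ it comes from the configurations containing the path of
Lemma~\ref{lm:corner}, which is absorbed at the last boundary vertex. It equals
\[
gh_1h_LS_{1L}\Delta'Z'\prod_{1<k<L}\Big[S_{1k}\,b(x_1x_k)\cdot S_{kL}\,qb(x_kx_L)\Big].
\]
At $qx_1x_L=1$, each bracket is
\[
\frac{x_1-x_k}{1-qx_1x_k}\cdot\frac{q(x_k-x_L)}{1-qx_kx_L}
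=\frac{x_L(x_1-x_k)}{x_L-x_k}\cdot\frac{qx_1(x_k-x_L)}{x_1-x_k}=-1.
\]
There is an even number of brackets, so the two coefficients agree. Thus $\delta$ has
no poles, and is constant in $q$.

\emph{The value at $q=1$.} Here all $t_{ij}$ vanish and paths go straight. Any path
that was created would leave on the right, so $Z_L=\prod_i(1-h_i)$. The Pfaffian is
$\prod_i(1-h_i)\Pf(S_{ij})$, and $\Pf(S_{ij})=\Delta$ by Schur's identity
(Lemma~\ref{lm:schur}). Hence $\delta(1)=0$.
\end{proof}

\begin{remark}
Since $h(1)=0$, the bottom row is empty when its parameter is $1$. So
$Z_L(x)=Z_{L+1}(1,x)$, and \eqref{eq:pf} also evaluates $Z_L$ for odd $L$.
\end{remark}

\subsection{The Cauchy identity for empty states}
By (S), $F_{\varnothing/\lambda}(z)$ equals $\prod_jh(z_j)$ if $\lambda=\varnothing$,
and vanishes otherwise. Setting $\mu=\varnothing$ in \eqref{eq:cauchy} recovers
\cite[Corollaries 1.3 and 1.6]{GdGMW}.

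\begin{cor}
Under \eqref{eq:Bcond},
\[
\sum_\kappa G_\kappa(x)F_{\kappa/\nu}(z)
=G_\nu(x)\prod_{j=1}^M\Big[h(z_j)\prod_{i=1}^L\phi(z_j,x_i)\Big].
\]
For $\nu=\varnothing$ and even $L$, the factor $G_\nu(x)$ is the right-hand side of
\eqref{eq:pf}.
\end{cor}

\section{Integral formula}

\subsection{Recursion relations}
Let $\nu'=\nu\setminus\{\nu_1\}$, and let $x^{(i)}$ be the alphabet $x$ without $x_i$.
The residue in the next proof is that of \cite[Lemma 5.2]{GdGMW}.

\begin{prop}
For non-empty $\nu$,
\begin{equation}\label{eq:rec}
G_\nu(x)=\sum_{i=1}^L(1-q)x_ih(x_i)\,\psi_{\nu_1}(x_i)
\prod_{j\ne i}\phi(x_i,x_j)\cdot G_{\nu'}(x^{(i)}).
\end{equation}
\end{prop}

\begin{proof}
Use the trapezoid with $N=\nu_1$. Only its last column depends on $y_N$. As a function
of $y_N$, therefore, $G_\nu$ is bounded at infinity and has at most simple poles, at
$1/(qx_i)$. It vanishes at $y_N=0$, because a path must turn into the last column,
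with some weight $1-b(x_iy_N)$. By partial fractions,
$G_\nu=\sum_i\gamma_i\,(1-b(x_iy_N))$ with $\gamma_i$ free of $y_N$.
Lemma~\ref{lm:corner} gives
\[
\gamma_1=h(x_1)\,G_{\nu'}(x^{(1)})\prod_{k<N}b(x_1y_k)
\prod_{j>1}b(x_1x_j)\,qb(x_jy_N)\Big|_{y_N=1/(qx_1)}.
\]
By \eqref{eq:cross}, the last product is $\prod_{j>1}\phi(x_1,x_j)$. The other
$\gamma_i$ follow by symmetry.
\end{proof}

\begin{lm}\label{lm:pair}
One has $Z_{L+2}(x,w,w^{-1})=Z_L(x)$.
\end{lm}

\begin{proof}
The product \eqref{eq:triangle} now ends with $K(w)R_1(1)K(w^{-1})=1$. So no path can
leave the last two columns, and none enters them from below. They are empty and may
be deleted.
\end{proof}

\subsection{Evaluation of the integral}

\begin{thm}\label{thm:int}
The integral formula \eqref{eq:int} holds.
\end{thm}

\begin{proof}
By continuity we may assume that the parameters are generic. For $n=0$ the formula
reads $G_\varnothing=Z_L$. It remains to show that the integral satisfies
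\eqref{eq:rec}.

Integrate over $w_1$ first. The poles of $Z_{L+n}$ are among those of its vertex
weights, so every pole other than $w_1=x_i$ is listed in \eqref{eq:poles}. We have
\[
\operatorname*{Res}_{w_1=x_i}\ \frac{ac(qw_1^2-1)}{(w_1-a)(w_1-c)}\,\phi(w_1,x_i)
=(1-q)x_ih(x_i).
\]
At $w_1=x_i$, each factor $1/\phi(w_j,w_1)$ with $j>1$ cancels $\phi(w_j,x_i)$. By
symmetry and Lemma~\ref{lm:pair}, the pair $x_i,w_1^{-1}$ drops out of $Z_{L+n}$. The
residue is therefore the coefficient of $G_{\nu'}(x^{(i)})$ in \eqref{eq:rec}, times
the integrand for $\nu'$ and $x^{(i)}$. The contours $\cC_2,\dots,\cC_n$ satisfy our
conditions for this smaller alphabet, and induction on $n$ completes the proof.
\end{proof}

\appendix
\section{Schur's Pfaffian}
The following identity is due to Schur \cite{Sch}; for this form see \cite{Ste}. We
include the standard proof.

\begin{lm}\label{lm:schur}
For even $L$ and $S_{ij}=(x_i-x_j)/(1-x_ix_j)$, one has
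$\Pf(S_{ij})=\prod_{i<j}S_{ij}$.
\end{lm}

\begin{proof}
The polynomial $\Pf(S_{ij})\prod_{i<j}(1-x_ix_j)$ is antisymmetric and has degree less
than $L$ in each variable. It therefore equals $C_L\prod_{i<j}(x_i-x_j)$ for a constant
$C_L$, so that $\Pf(S_{ij})=C_L\prod_{i<j}S_{ij}$. Divide by $S_{12}$ and let
$x_2\to1/x_1$. Since $S_{1k}S_{2k}\to1$, we get $C_L=C_{L-2}=\dots=C_0=1$.
\end{proof}

\begin{thebibliography}{GGdGMW26}

\bibitem[BBCW18]{BBCW}
G.~Barraquand, A.~Borodin, I.~Corwin and M.~Wheeler,
\emph{Stochastic six-vertex model in a half-quadrant and half-line open asymmetric
simple exclusion process}, Duke Math. J. 167 (2018), 2457--2529.

\bibitem[BFK23]{BFK}
R.~E.~Behrend, I.~Fischer and C.~Koutschan,
\emph{Diagonally symmetric alternating sign matrices}, arXiv:2309.08446.

\bibitem[Bor17]{Bor}
A.~Borodin, \emph{On a family of symmetric rational functions},
Adv. Math. 306 (2017), 973--1018.

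\bibitem[BP18]{BP}
A.~Borodin and L.~Petrov,
\emph{Higher spin six vertex model and symmetric rational functions},
Selecta Math. 24 (2018), 751--874.

\bibitem[Che84]{Che}
I.~V.~Cherednik, \emph{Factorizing particles on a half-line and root systems},
Theoret. and Math. Phys. 61 (1984), 977--983.

\bibitem[dGMRW25]{dGMRW}
J.~de Gier, W.~Mead, D.~Remenik and M.~Wheeler,
\emph{Pfaffian transition probability and correlation kernel of TASEP in half-space},
arXiv:2512.02286.

\bibitem[dVGR93]{dVGR}
H.~J.~de Vega and A.~Gonz\'alez-Ruiz,
\emph{Boundary $K$-matrices for the six vertex and the $n(2n-1)$ $A_{n-1}$ vertex
models}, J. Phys. A 26 (1993), L519--L524.

\bibitem[GdGMW23]{GdGMW}
A.~Garbali, J.~de Gier, W.~Mead and M.~Wheeler,
\emph{Symmetric functions from the six-vertex model in half-space}, arXiv:2312.14348.

\bibitem[GGdGMW26]{GGdGMW}
A.~Garbali, C.~Gazi, J.~de Gier, W.~Mead and M.~Wheeler,
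\emph{On transition probabilities for the ASEP on the half-line}, arXiv:2611.12258.

\bibitem[He22]{He}
J.~He, \emph{Shift invariance of half space integrable models}, arXiv:2205.13029.

\bibitem[Ize87]{Ize}
A.~G.~Izergin, \emph{Partition function of the six-vertex model in a finite volume},
Soviet Phys. Dokl. 32 (1987), 878--879.

\bibitem[Kor82]{Kor}
V.~E.~Korepin, \emph{Calculation of norms of Bethe wave functions},
Comm. Math. Phys. 86 (1982), 391--418.

\bibitem[Kup02]{Kup}
G.~Kuperberg, \emph{Symmetry classes of alternating-sign matrices under one roof},
Ann. of Math. 156 (2002), 835--866.

\bibitem[Sch11]{Sch}
I.~Schur, \emph{\"Uber die Darstellung der symmetrischen und der alternierenden
Gruppe durch gebrochene lineare Substitutionen},
J. Reine Angew. Math. 139 (1911), 155--250.

\bibitem[Skl88]{Skl}
E.~K.~Sklyanin, \emph{Boundary conditions for integrable quantum systems},
J. Phys. A 21 (1988), 2375--2389.

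\bibitem[Ste90]{Ste}
J.~R.~Stembridge, \emph{Nonintersecting paths, Pfaffians, and plane partitions},
Adv. Math. 83 (1990), 96--131.

\end{thebibliography}
\end{document}
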